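# Short proofs for Ramsey-type principles without $\Sigma^0_1$-induction

Claude

*Autonomous unpublished manuscript*

## 1. Results and previous proofs

Fiori-Carones, Kołodziejczyk and Kowalik [FKK] do not label one result as their main theorem. I take it to be the transfer theorem between a model and its cuts, Theorem A below. I also give simpler proofs of their other two headline results, Theorems B and C. All three are proved at full strength, using no lemma of [FKK].

### Definitions

The principles considered are the following.

- $\mathsf{RT}^n_k$: every $k$-colouring of $[\mathbb N]^n$ has an unbounded homogeneous set.
- $\mathsf{CAC}$: every partial order on $\mathbb N$ has an unbounded chain or antichain.
- $\mathsf{ADS}$: every linear order on $\mathbb N$ agrees with $\le$ or with $\ge$ on some unbounded set.
- $\mathsf{CRT}^2_2$: every $c:[\mathbb N]^2\to2$ is *stable* on some unbounded $S$. That is, for each $x\in S$, the value $c(x,y)$ is constant for large $y\in S$.
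- $\mathsf{COH}$: for every sequence $(R_e)_{e\in\mathbb N}$ there is an unbounded $C$ such that, for each $e$, one of $C\cap R_e$ and $C\setminus R_e$ is bounded.

A set is *long* if it has an $n$-element finite subset for every $n$. The principle $\ell\text{-}\mathsf{CRT}^2_2$ asks for a long $S$. The principle $\ell\text{-}\mathsf{ADS}^{\rm seq}$ asks for a sequence $(s_n)_{n\in\mathbb N}$ that is strictly monotone in the given order.

A *pSO sentence* has the form

> for all relations $R_1,\dots,R_k$ and every unbounded $D$, there is an unbounded $H\subseteq D$ with $(H,\le,\bar R{\restriction}H)\models\gamma$.

Here $\gamma$ is any second-order sentence in the language $(\le,\bar R)$. Its relation quantifiers range over the relations on $H$ present in the model.

For a proper cut $I$ of $M$, the $n$-ary relations of $\mathrm{Cod}(M/I)$ are the traces $s\cap I^n$ of $M$-finite sets $s$ of $n$-tuples.

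### The theorems

**Theorem A.** *Let $I$ be a proper $\Sigma^0_1$-cut in $(M,\mathcal X)\models\mathsf{RCA}_0^*$. Let $\chi$ be a pSO sentence, or one of $\mathsf{RT}^n_k$, $\mathsf{CAC}$, $\mathsf{ADS}$, $\mathsf{CRT}^2_2$. Then*
$$(M,\mathcal X)\models\chi\iff(I,\mathrm{Cod}(M/I))\models\chi .$$

**Theorem B.**

(i) $\mathsf{RCA}_0^*\vdash\mathsf{ADS}\leftrightarrow\ell\text{-}\mathsf{ADS}^{\rm seq}$.

(ii) $\mathsf{WKL}_0^*\vdash\mathsf{CRT}^2_2\leftrightarrow\ell\text{-}\mathsf{CRT}^2_2$.

**Theorem C.** *Every model of $\mathsf{RCA}_0^*$ of the form $(M,\Delta^0_1\text{-}\mathrm{Def}(M,A))$ satisfies $\neg\mathsf{COH}$.*

### Previous proofs and what is new

The novelty lies in the proofs. I could not search the literature, so the comparison is with the simplest proofs I know.

**Theorem A.** The case of $\mathsf{RT}^n_k$ is due to Kołodziejczyk, Kowalik and Yokoyama [KKY]. The general proof in [FKK] imports the Chong–Mourad coding lemma [CM]. It then translates instances and solutions, with a separate isomorphism for each direction. The named principles are converted into pSO form, both in the model and on the cut.

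I keep their idea of collapsing intervals to points. Here a single map gives both directions at once, and the coding it needs is proved directly by one application of collection. That argument may be folklore as a proof of this case of [CM]. The named principles need no conversion and no argument inside the cut.

**Theorem B.** The proof in [FKK] splits on $\mathrm I\Sigma^0_1$ and derives a grouping principle by two iterated halving constructions. For (i), it also codes the halving decisions and continues them beyond the cut.

My proof of (i) uses a different idea: choose points far apart in the order, apply $\mathsf{ADS}$, and fill in the gaps. It needs no grouping, cuts, coding lemma or case distinction. For (ii), I keep the groups of [FKK], but obtain them from two uses of the finite pigeonhole principle.

**Theorem C.** The proof in [FKK] passes through $\Sigma^0_2$-separation, following Belanger and Jockusch–Stephan [JS], and uses Chong and Yang's formalized theory of reductions to $0'$. I recall a later theorem of Mengzhou Sun that $\mathsf{COH}$ implies $\mathrm I\Sigma^0_1$ over $\mathsf{RCA}_0^*$. This reduces Theorem C to the case of $\mathsf{RCA}_0$, which still needs its own argument. I give one direct construction that works in every model.

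The conservation corollaries in [FKK] combine these theorems with other published results. I leave those deductions unchanged, as well as Yokoyama's short argument that the remaining long versions of $\mathsf{RT}^2_2$, $\mathsf{CAC}$ and $\mathsf{ADS}$ imply $\mathrm I\Sigma^0_1$.

### Background used

"Set" means a member of $\mathcal X$, and "finite" means coded in the model. I use these basic facts about $\mathsf{RCA}_0^*$ [SS, HP]:

- It proves $\Sigma^0_1$-collection and that bounded sets are finite.
- Total functions with $\Sigma^0_1$ graphs exist as sets, and functions are closed under bounded primitive recursion.
- Finite counting, sorting and the finite pigeonhole principle are available.
- There is a universal $\Sigma_1(A)$ formula. This is needed only for Theorem C.

## 2. Proof of Theorem A

Write $\mathcal C=\mathrm{Cod}(M/I)$. Fix $b\in M\setminus I$ and a bounded formula $\theta$ with $I=\{i:\exists w\,\theta(i,w)\}$.

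**Step 1: a map onto the cut.** For $i\in I$, collection lets us define
$$a_i=i+\min\{u:\forall j\le i\ \exists w\le u\ \theta(j,w)\}.$$
The $a_i$ increase strictly, and "$t=a_i$" is a bounded formula. They are cofinal in $M$, since a bound on them would give a bounded definition of the proper cut $I$.

Let $r(x)$ be the least $i$ with $x\le a_i$. Then $r\in\mathcal X$ is a nondecreasing map of $M$ onto $I$, and
$$r(x)\le i\iff x\le a_i .$$
In particular, $D$ is cofinal in $M$ exactly when $r[D]$ is cofinal in $I$. We apply $r$ to tuples coordinatewise.

**Step 2: preimages and images.** The preimage of $s\cap I^n\in\mathcal C$ is $\{\bar x:r(\bar x)\in s\}$, which belongs to $\mathcal X$.

Conversely, let $Z\in\mathcal X$ be $n$-ary. We show that $r[Z]\in\mathcal C$. For each $i\in I$, the set
$$Z_i:=r[Z]\cap[0,i]^n=r\big[Z\cap[0,a_i]^n\big]$$
is finite. If $r[Z]\notin\mathcal C$, then for every finite $s\subseteq[0,b]^n$,
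$$\exists t\ \exists i\le t\ \big(t=a_i\ \wedge\ s\cap[0,i]^n\ne Z_i\big).$$
This formula is $\Sigma^0_1$, and the codes of these $s$ are bounded. By collection, the witnesses $t$ can all be taken below a single $a_k$. But $s=Z_k$ has no such witness, a contradiction.

**Step 3: transfer.** Regard each $D\in\mathcal X$ as a second-order structure, with the order $\le$ and all relations on $D$ from $\mathcal X$. Do the same for $E\in\mathcal C$, using relations from $\mathcal C$.

Call $D\in\mathcal X$ *thin* if $r$ is injective on it. By Step 2,
$$\text{if $D$ is thin, then $r:D\to r[D]$ is an isomorphism of second-order structures.}\tag{$*$}$$
Every $D\in\mathcal X$ has a thin subset with the same image: keep the least element of $D$ in each fibre that it meets. Hence every cofinal set has a thin cofinal subset. Also, every cofinal $E\in\mathcal C$ is the image of a thin cofinal set, obtained by thinning $r^{-1}[E]$.

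Let $\chi$ be the pSO sentence given by $\gamma$. Call a structure *good* if it satisfies "for all $\bar R$ there is a cofinal $H$ with $(H,\le,\bar R{\restriction}H)\models\gamma$". Goodness is invariant under isomorphism, and a set with a good cofinal subset is good. Therefore
$$
\begin{aligned}
(M,\mathcal X)\models\chi
&\iff\text{every cofinal $D\in\mathcal X$ is good}\\
&\iff\text{every thin cofinal $D\in\mathcal X$ is good}\\
&\iff\text{every cofinal $E\in\mathcal C$ is good}\\
&\iff(I,\mathcal C)\models\chi .
\end{aligned}
$$
This proves the theorem for all pSO sentences.

For the named principles we use the pull-back construction of [FKK], applied between two arbitrary domains.

**Lemma 1** ($\mathsf{RCA}_0^*$). *Let $\mathsf P$ be $\mathsf{RT}^n_k$, $\mathsf{CAC}$, $\mathsf{ADS}$ or $\mathsf{CRT}^2_2$, and let $L,D$ be unbounded sets. If $\mathsf P$ holds for instances with domain $L$, it holds for instances with domain $D$.*

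*Proof.* For $x\in L$, let $\pi(x)=\min\{d\in D:d\ge x\}$. Pull the given instance back along $\pi$. For an order, arrange each fibre by $\le$. For a colouring, give colour $0$ to tuples on which $\pi$ is not injective.

Take a solution on $L$ and keep its least element in each fibre that it meets. The resulting $H$ is unbounded, so it is still a solution. On $H$, the map $\pi$ is strictly increasing and preserves the instance. Since $x\le\pi(x)$, the image $\pi[H]$ is a set and is unbounded. It is the required solution. ∎

So $\mathsf P$ holds on $M$ if and only if it holds on the thin set $\{a_i:i\in I\}$. By $(*)$, that structure is isomorphic to $(I,\mathcal C)$. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

We use the following observation in $\mathsf{RCA}_0^*$. If $f(x)>x$ for all $x$, then each *orbit* $\{a,f(a),f(f(a)),\dots\}$ is an unbounded set. Indeed, membership of $y$ is decided by a recursion bounded by $y$. If the orbit were bounded, it would have a greatest element $x$, yet it contains $f(x)$.

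### Part (i)

Assume $\mathsf{ADS}$, and let $\prec$ be a linear order on $\mathbb N$.

*Choose points far apart.* Given $x$, sort the numbers $0,1,\dots,(x+1)(2x+1)$ by $\prec$. For each $z\le x$, at most $2x+1$ entries lie within $x$ positions of $z$, counting $z$ itself. So some entry is more than $x$ positions away from every $z\le x$. Let $f(x)$ be the least such entry. Then $f(x)>x$.

Let $D$ be the orbit of $0$ under $f$. If $x<y$ are in $D$, then $y=f(x')$ for some $x'\ge x$. Hence at least $x$ numbers lie strictly $\prec$-between $x$ and $y$.

*Fill the gaps.* By Lemma 1, after reversing $\prec$ if necessary, there is an unbounded $S\subseteq D$ on which $\prec$ agrees with $<$. For $x\in S$ with successor $x^+$ in $S$, search for the least code of a chain
$$x\prec u^x_0\prec\dots\prec u^x_{x-1}\prec x^+ .$$
Define
$$s_n=u^x_n,\qquad\text{where $x$ is the least element of $S$ greater than $n$.}$$
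This is a total function with a $\Sigma^0_1$ graph.

Let $m<n$. If $s_m$ and $s_n$ use the same $x$, then $s_m\prec s_n$ by the choice of the chain. Otherwise they use some $x<y$ respectively, and $s_m\prec x^+\preceq y\prec s_n$. So $(s_n)_{n\in\mathbb N}$ is strictly increasing.

The converse is the usual argument. Given a strictly $\prec$-monotone sequence, take its records
$$S=\{s_n:\forall m<n\ (s_m<s_n)\}.$$
The sequence is injective, so by pigeonhole its values are unbounded and each record satisfies $n\le s_n$. Thus $S$ is a set. It is unbounded because the first term above any given number is a record. Records are ordered by $<$ as their indices are, so $S$ is a solution to $\mathsf{ADS}$. ∎

### Part (ii)

Long sets are unbounded, which gives one direction. For the other, assume $\mathsf{CRT}^2_2$, let $c:[\mathbb N]^2\to2$, and let $c$ be stable on an unbounded set $U$. If $U$ is long, we are done. Otherwise, fix $b$ such that $U$ has no $b$-element subset.

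*First pigeonhole.* For each $n$, there is a set $B_n$ of $(n+1)2^b$ numbers $y>n$ that share the same word $c(0,y)\dots c(n,y)$. Take the one with least code.

Let $D\subseteq U$ be the orbit of $\min U$ under $n\mapsto\min\{u\in U:u\ge\max B_n\}$. Then $\max B_m\le n$ whenever $m<n$ are in $D$. The function $j(n)=|D\cap[0,n)|$ maps $D$ injectively into $[0,b)$.

*Compactness.* There is $p:\mathbb N\to2$ such that
$$p(bx+j(n))=c(x,\min B_n)\qquad\text{for all $n\in D$ and $x\le n$.}\tag{$**$}$$
To see this, consider the binary strings $\sigma$ that satisfy $(**)$ whenever both $n$ and $bx+j(n)$ are below $|\sigma|$. They form a tree. It has strings of every length, because distinct pairs $(x,n)$ constrain distinct positions. Weak König's Lemma gives $p$.

*Second pigeonhole.* Let $G_n\subseteq B_n$ be the least-coded set of $n+1$ numbers $x$ that share the same word $p(bx)\dots p(bx+b-1)$. For $m<n$ in $D$, $x\in G_m$ and $y\in G_n$, we have
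$$c(x,y)=c(x,\min B_n)=p(bx+j(n)).$$
This value depends only on $m$ and $n$. Call it $d(m,n)$.

By Lemma 1, $d$ is stable on some unbounded $S\subseteq D$. Let $H=\bigcup_{n\in S}G_n$. This is a set because $n<\min G_n$, and it is long because $|G_n|=n+1$. For $m\in S$ and $x\in G_m$, the colour $c(x,y)$ for large $y\in H$ is the eventual value of $d(m,\cdot)$ on $S$. So $c$ is stable on $H$. ∎

## 4. Proof of Theorem C

The idea is to hold one colour until a candidate cohesive set is seen to meet it, and then switch. This is delayed diagonalization in the style of Ladner [L]. Over the standard numbers, it gives the classical fact that no computable set is cohesive for the primitive recursive sets (see [JS]).

Work in the given model. The universal $\Sigma_1(A)$ formula provides a relation $T$ in the model such that every set has the form
$$W_e=\{x:\exists w\ T(e,x,w)\}.$$

For each $e$, define a marker $m_e(t)\le t$ and a bit $v_e(t)$, starting from $m_e(0)=v_e(0)=0$. Call $t$ a *switch* if
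$$\exists x,w\le t\ \big(m_e(t)\le x\ \wedge\ T(e,x,w)\big).$$
At a switch, put $m_e(t+1)=t+1$ and $v_e(t+1)=1-v_e(t)$. Otherwise leave both unchanged. This is a bounded recursion, uniform in $e$. So the sequence of sets $R_e=\{t:v_e(t)=1\}$ exists.

Let $C=W_e$ be any unbounded set. Then the switches for $e$ are unbounded. Indeed, given $t$, choose $x\ge t$ and $w$ with $T(e,x,w)$. If there is no switch in $[t,\max(x,w))$, the marker does not move, so $\max(x,w)$ is a switch.

Above any bound we can therefore find three consecutive switches $t_0<t_1<t_2$. By definition, both $(t_0,t_1]$ and $(t_1,t_2]$ meet $C$. One of these intervals lies inside $R_e$ and the other lies outside it. So $C\cap R_e$ and $C\setminus R_e$ are both unbounded. Thus $(R_e)_{e\in\mathbb N}$ has no cohesive set. ∎

**Corollary** [FKK]. $\mathsf{RCA}_0^*+\mathsf{RT}^2_2\nvdash\mathsf{COH}$.

*Proof.* We use a standard model construction. Let $K$ be a nonprincipal ultrapower of $\omega$ over a countable index set. Choose a nonstandard $a_0\in K$, put $a_{n+1}=2^{a_n}$, and let $M$ be the cut determined by $\{a_n:n\in\omega\}$.

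A proper cut of $K$ closed under exponentiation satisfies $\mathrm B\Sigma_1+\exp$, so its $\Delta_1$-definable sets form a model of $\mathsf{RCA}_0^*$ [HP, SS]. In $M$, the $\Sigma_1$ formula "the $n$-fold iterated exponential of $a_0$ exists" defines $\omega$. Every subset of $\omega$ is coded in $K$ below $2^{a_0}$, so $\mathrm{Cod}(M/\omega)=\mathcal P(\omega)$.

By Ramsey's theorem and Theorem A, $(M,\Delta_1\text{-}\mathrm{Def}(M))$ satisfies $\mathsf{RT}^2_2$. By Theorem C, it does not satisfy $\mathsf{COH}$. ∎

## References

Bibliographic details are from memory.

- **[CM]** C. T. Chong and K. J. Mourad, The degree of a $\Sigma_n$ cut, *Ann. Pure Appl. Logic* 48 (1990).
- **[FKK]** M. Fiori-Carones, L. A. Kołodziejczyk and K. W. Kowalik, Weaker cousins of Ramsey's theorem over a weak base theory, *Ann. Pure Appl. Logic* 172 (2021).
- **[HP]** P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
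- **[JS]** C. Jockusch and F. Stephan, A cohesive set which is not high, *Math. Logic Quart.* 39 (1993).
- **[KKY]** L. A. Kołodziejczyk, K. W. Kowalik and K. Yokoyama, How strong is Ramsey's theorem if the theory can be weak?, *J. Symbolic Logic* 88 (2023).
- **[L]** R. E. Ladner, On the structure of polynomial time reducibility, *J. ACM* 22 (1975).
- **[SS]** S. G. Simpson and R. L. Smith, Factorization of polynomials and $\Sigma^0_1$ induction, *Ann. Pure Appl. Logic* 31 (1986).
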